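\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{shmerkin}{Shmerkin's theorem}

\title{The algebraic and fractal parts of the inhomogeneous spectrum\\ of a real quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Ramsey showed that the elements of a real quadratic field $K$ are dense in its inhomogeneous spectrum and include every isolated minimum. We show that a point of the spectrum lies in $K$ unless the spectrum has positive Hausdorff dimension in each of its left neighborhoods. This determines exactly the open intervals on which the spectrum is contained in $K$. Let $X_t$ be the set of points of the torus whose minimum is at least $t$. We prove that $\dim X_t$ is continuous, which answers a question of Ramsey. The spectrum above $t$ has dimension $\min(1,\dim X_t)$, and it has positive measure when $\dim X_t>1$. Finally, the first minimum is always taken on a set of dimension zero, and it is rational and isolated, as Barnes and Swinnerton-Dyer conjectured, if and only if this set is countable.
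\end{abstract}

\section{Introduction}

Let $K=\Q(\sqrt D)\subseteq\R$, with $D>1$ square-free, and let $\OO_K$ be its ring of integers. We identify $V_K=K\otimes_\Q\R$ with $\R^2$ by sending $a\in K$ to $(\overline a,a)$, so that the absolute norm becomes $\N(s,u)=|su|$. The function
\[M(P)=\inf_{a\in\OO_K}\N(P-a)\]
on the torus $\T_K=V_K/\OO_K$ measures how well one can divide with remainder in $\OO_K$. Its image $\Sp=M(\T_K)$ is the \emph{inhomogeneous spectrum}. This compact set contains the \emph{Euclidean spectrum} $M(K)\subseteq\Q$, whose closure we denote by $\Eu$. For $t>0$ we put
\[X_t=\{P\in\T_K\mid M(P)\geq t\},\qquad d(t)=\dim X_t.\]
Here $\dim$ is Hausdorff dimension, and $\dim\emptyset=0$. A point $(s,u)$ with $s,u\in K$, or its image in $\T_K$, is a \emph{$K$-point}.

The largest element $M_1$ of $\Sp$ is the first \emph{inhomogeneous minimum}. A minimum $M_i$ is \emph{isolated} if $\Sp$ misses some interval $(M_i-\eta,M_i)$, and then $M_{i+1}$ is the next element of $\Sp$ below it. Barnes and Swinnerton-Dyer \cite{bsd1,bsd2} conjectured that $M_1$ is rational and isolated and that $M_2$ is taken at a $K$-point. They proved that $M_1$ is rational if it is isolated. Godwin \cite{godwin} found that $M_2$ is not isolated for $\Q(\sqrt{23})$. At the other end of the spectrum there is an analog of Hall's ray \cite{cmp}. Fields of higher unit rank are far more rigid, as shown by Cerri \cite{cerri} and by Shapira and Wang \cite{sw}.

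The closest earlier work is that of Ramsey \cite{ramsey}. He proved that $\Sp\cap K$ is dense in $\Sp$ and that each isolated minimum is taken at some $K$-point. He also showed that $d(t)$ is left-continuous, and left its right-continuity open. Our main result replaces isolation by a one-sided condition on dimension.

\begin{theorem}\label{main}
Let $t>0$ belong to $\Sp$, and suppose that $\Sp\cap(t-\eta,t)$ has dimension zero for some $\eta>0$. Then $t\in K$, and every $Q\in V_K$ with $\N(Q)=M(Q)=t$ is a $K$-point. If moreover $t$ is rational, then $t\in M(K)$ and $\Sp$ misses some interval $(t-\eta',t)$.
\end{theorem}

In particular, the upper endpoint of every gap in $\Sp$ lies in $K$. Since $K$ is countable, the theorem is sharp in the following sense.

\begin{corollary}\label{intervals}
For an open interval $J$, we have $\Sp\cap J\subseteq K$ if and only if $\dim(\Sp\cap J)=0$.
\end{corollary}

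The next result measures the rest of the spectrum. It shows that on each half-line $[t,\infty)$ the rational values $M(K)$ are already dense in a subset of full dimension.

\begin{theorem}\label{dimension}
The function $d$ is continuous on $(0,\infty)$, and for every $t>0$ we have
\[\dim\bigl(\Sp\cap[t,\infty)\bigr)=\dim\bigl(\Eu\cap[t,\infty)\bigr)=\min(1,d(t)).\]
Both sets have Lebesgue measure zero if $d(t)<1$, and positive Lebesgue measure if $d(t)>1$.
\end{theorem}

The model for the continuity and the dimension formula is Moreira's theorem on the classical Markov and Lagrange spectra \cite{moreira}. For \emph{generic} horseshoes and height functions, analogs of these statements and of the transition at dimension one are proved in \cite{cmm,lm}. Those results do not apply to our fixed linear map.

It follows from work of Berend and Moran that $d(t)\to2$ as $t\to0$ (\cite{bm}, Theorem 2.3; see \cite{ramsey}, Section 2). By continuity there is thus a least $t_K>0$ with $d(t_K)=0$.

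\begin{corollary}\label{threshold}
Every $P$ with $M(P)>t_K$ is a $K$-point, and $\Sp\cap(t_K,\infty)\subseteq K$. On the other hand, $\Eu\cap(t,t_K)$ has positive dimension for every $t<t_K$. Each inhomogeneous minimum, isolated or not, satisfies $M_i\geq t_K$ and is taken on a set of dimension zero.
\end{corollary}

For the minima we can say more, even when $M_i=t_K$.

\begin{theorem}\label{minima}
An isolated minimum is taken only at $K$-points. Any minimum that is taken at only countably many points is taken at a $K$-point and lies in $K$, and if it is rational then it is isolated. The first minimum is rational and isolated if and only if it is taken at only countably many points.
\end{theorem}

This falls short of the conjecture of Barnes and Swinnerton-Dyer. The case that we have not been able to exclude is that of a minimum equal to $t_K$ and taken on an uncountable set of dimension zero.

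Ramsey approximates $X_t$ from outside by subshifts of finite type, and we use such approximations throughout. We add an arithmetic restriction on $K$-points of rational norm (Section \ref{sec:contacts}), an approximation from inside that strictly increases $M$ (Section \ref{sec:lower}), and a result on products of Cantor sets (Section \ref{sec:products}).

\section{The sets $X_t$ and their coding}\label{sec:coding}

Let $\lambda>1$ be the square of a fundamental unit. Multiplication by $\lambda$ is the map $\phi(s,u)=(s/\lambda,\lambda u)$. It preserves $\N$, $\OO_K$ and $M$, and its periodic points on $\T_K$ are the elements of $K/\OO_K$.

Write $\OO_K=\Z[\alpha_K]$, where $\alpha_K$ is $\sqrt D$ or $(1+\sqrt D)/2$. The $\OO_K$-translates of $(-1,0)\times(0,\alpha_K)$ and $(0,-\overline{\alpha_K})\times(0,1)$ tile the plane and give a Markov partition (\cite{adler}, Section 8; \cite{ramsey}, Section 4). Cutting these two rectangles along the preimage of the tiling under $\phi$, we get finitely many open rectangles $R_i$ with the following properties.
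\begin{itemize}
\item Their $\OO_K$-translates tile the plane, and each side lies on a horizontal or vertical line through a lattice point.
\item For each $i,j$ there is at most one $a=a(i,j)\in\OO_K$ for which $\phi(R_i)$ meets $R_j+a$. If there is one, the intersection has the full width of $\phi(R_i)$ and the full height of $R_j+a$, and we call $j$ a \emph{successor} of $i$.
\end{itemize}
Let $\Sigma$ be the set of bi-infinite sequences in which each symbol is followed by a successor, and let $\sigma$ be the shift. Each $x\in\Sigma$ determines a point $Q(x)=(s(x),u(x))\in\overline{R_{x_0}}$, where
\begin{equation}\label{series}
s(x)=-\sum_{k\geq0}\lambda^{-k}\,\overline{a(x_{-k-1},x_{-k})},\qquad u(x)=\sum_{k\geq0}\lambda^{-k-1}a(x_k,x_{k+1}).
\end{equation}
We have $Q(\sigma x)=\phi Q(x)-a(x_0,x_1)$, and the induced map $\Sigma\to\T_K$ is onto. If $x$ is eventually periodic in both directions, then $Q(x)$ is a $K$-point by (\ref{series}).

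We write $M(x)$ for $M(Q(x))$. Since $M$ vanishes on the sides of the rectangles, a point with $M>0$ has exactly one coding. We therefore regard each $X_t$ as a subset of $\Sigma$.

\begin{lemma}\label{order}
The successors of each symbol can be linearly ordered so that the following holds. Suppose that $M(x)>0$, that $x$ and $y$ agree on $[0,n)$ with $n\geq1$, and that $x_n\neq y_n$. Then $u(x)<u(y)$ if $x_n$ precedes $y_n$ among the successors of $x_{n-1}$, and $u(x)>u(y)$ otherwise. The same holds for $s$ with time reversed.
\end{lemma}
\begin{proof}
The sets $R_i\cap\phi^{-1}(R_j+a(i,j))$ are disjoint strips running across $R_i$, and we order them by height. The points $Q(\sigma^{n-1}x)$ and $Q(\sigma^{n-1}y)$ lie in the closures of different strips, and the first is an interior point. Their $u$-coordinates differ by $\lambda^{n-1}(u(x)-u(y))$. For $s$ we use the vertical strips $(\phi R_i-a(i,j))\cap R_j$.
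\end{proof}

Any $Q\in V_K$ with $\N(Q)\leq M_1+1$ has an iterate $\phi^kQ$ in the square $|s|,|u|\leq\sqrt{\lambda(M_1+1)}$. Let $I$ be the finite set of $a\in\OO_K$ for which some $\overline{R_i}-a$ meets this square. Then
\begin{equation}\label{F}
M(x)=\inf_{k\in\Z}F(\sigma^kx),\qquad\text{where}\quad F(x)=\min_{a\in I}\N(Q(x)-a).
\end{equation}
The function $F$ is continuous on $\Sigma$, so $X_t$ is a subshift. We call $x\in X_t$ a \emph{contact at level $t$} if $F(x)=t$. Minimizing $F$ over an orbit closure shows that $t>0$ lies in $\Sp$ if and only if there is a contact at level $t$. Taking limits of contacts shows that $\Sp$ is closed.

For a subshift $Y\subseteq\Sigma$, let $h(Y)$ be its entropy, with $h(\emptyset)=0$. Let $Y^{(n)}$ be the set of $x\in\Sigma$ all of whose words of length $2n+1$ occur in $Y$. These subshifts of finite type decrease to $Y$, and $Y$ is \emph{chain transitive} if they are all irreducible. We use the following standard facts freely.
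\begin{enumerate}
\item[(S1)] If $Y$ is finite, then $Y^{(n)}=Y$ for large $n$. If $Y$ is the intersection of a nested family of subshifts, then for each $n$ some member of the family has the same words of length $n$ as $Y$. This applies to $X_t=\bigcap_{\eta>0} X_{t-\eta}$.
\item[(S2)] Given $\eta>0$, if all words of a sufficiently large length in $x$ occur in $X_t$, then $M(x)>t-\eta$. This is the uniform continuity of $F$.
\item[(S3)] The forward limit set of $x$ is chain transitive, and it is finite only if $x$ is eventually periodic to the right. The same holds with time reversed.
\end{enumerate}
A \emph{horseshoe} is an infinite irreducible subshift of finite type contained in some $X_t$. It has positive entropy. If $Y\subseteq X_t$ is infinite and chain transitive and $0<\eta<t$, then $Y^{(n)}$ is a horseshoe in $X_{t-\eta}$ for large $n$.

\section{Contacts and $K$-points}\label{sec:contacts}

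A $K$-point is asymptotic to one periodic orbit in the future and to another in the past. Comparing the three norms gives the following.

\begin{lemma}\label{galois}
Let $Q=(s,u)$ be a $K$-point with $\N(Q)=M(Q)=t>0$. If $t$ is rational, then $s=\overline u$, so that $Q$ is periodic on $\T_K$.
\end{lemma}
\begin{proof}
Choose $p\geq1$ such that $\phi^p$ fixes both $(\overline u,u)$ and $(s,\overline s)$ modulo $\OO_K$. Then $\phi^{kp}Q$ is congruent to $(\overline u+\lambda^{-kp}(s-\overline u),u)$. This point has norm at least $t=|su|$, so
\begin{equation}\label{approach}
|\overline u+\lambda^{-kp}(s-\overline u)|\geq|s|\qquad(k\geq0).
\end{equation}
Letting $k\to\infty$ gives $|\overline u|\geq|s|$, and backward iteration gives $|\overline s|\geq|u|$ in the same way. Since $t$ is rational we have $|\overline s\,\overline u|=|su|$, and therefore $\overline u=\pm s$. If $\overline u=-s$, then (\ref{approach}) with $k=1$ says that $|1-2\lambda^{-p}|\geq1$, which is false.
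\end{proof}

\begin{proposition}\label{rational}
Let $t>0$ be rational, and let $Y\subseteq X_t$ be a subshift all of whose contacts at level $t$ are $K$-points. Then $Y^{(n)}\subseteq X_t$ for large $n$. If this hypothesis holds for $Y=X_t$, then $X_{t-\eta}=X_t$ for some $\eta>0$.
\end{proposition}
\begin{proof}
Suppose that the first assertion fails. Along a subsequence, there are $x^n\in Y^{(n)}$ and a fixed $a\in I$ with $\N(Q(x^n)-a)<t$ and $x^n\to c\in Y$. Then $(s,u)=Q(c)-a$ has norm $t$. By Lemma \ref{galois}, $c$ is periodic, say with period $p$.

One coordinate of $Q(x^n)-a$ is smaller in absolute value than the corresponding coordinate of $(s,u)$. The two cases are symmetric under reversal of time, so we may assume that $u(x^n)-u(c)$ has sign opposite to $u$ for all $n$. Write the first positive index at which $x^n$ and $c$ differ as $q_np+j$ with $1\leq j\leq p$. Then $q_n\to\infty$. Passing to a subsequence, we may assume that $j$ is constant and that $\sigma^{q_np}x^n$ converges to some $y\in Y$.

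The sequence $y$ agrees with $c$ at all indices below $j$. By Lemma \ref{order}, $u(y)-u(c)$ also has sign opposite to $u$. Hence
\[Q(\sigma^{-kp}y)-a=\bigl(s,\ u+\lambda^{-kp}(u(y)-u(c))\bigr)\]
has norm less than $t$ for large $k$. This contradicts $Y\subseteq X_t$.

For the last assertion, (S1) gives $X_{t-\eta}\subseteq X_t^{(n)}\subseteq X_t$ for large $n$ and small $\eta$.
\end{proof}

\section{Lower bounds via free concatenation}\label{sec:lower}

By a \emph{code} we mean a set $\B$ of $b\geq2$ words, called blocks, which have the same length $\ell$ and the same first symbol, and whose bi-infinite concatenations all lie in $X_t$ for some $t>0$. These concatenations and their shifts form a subshift $\Sigma(\B)$ of entropy $(\log b)/\ell$. It is chain transitive, being the forward limit set of one of its points.

An \emph{$(r,b)$-Cantor set}, where $0<r<1$, is a set $\{\sum_{k\geq0}r^kd_k\mid d_k\in\mathcal D\}$ in which $\mathcal D\subseteq\R$ has $b\geq2$ elements and distinct digit sequences have distinct sums. Its dimension is $\log b/\log(1/r)$. Its nonconstant affine images are again $(r,b)$-Cantor sets. By (\ref{series}) and Lemma \ref{order}, the map $Q$ sends the concatenations with a block starting at index $0$ onto a product of two $(\lambda^{-\ell},b)$-Cantor sets.

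The next proof combines Katok's construction of horseshoes from return words \cite{katok} with Moreira's idea of keeping continuations that lie between two admissible ones \cite{moreira}.

\begin{proposition}\label{slack}
Let $Y\subseteq X_t$ be a subshift, let $0<h<h(Y)$, and let $n\geq1$. There are a code $\B$ with $b\geq e^{h\ell}$ and a number $t'>t$ such that $\Sigma(\B)\subseteq Y^{(n)}\cap X_{t'}$.
\end{proposition}
\begin{proof}
Let $\mu$ be an ergodic measure on $Y$ of entropy greater than $h$. Choose $\rho>0$ smaller than the absolute values of both coordinates of $Q(y)-a$ for all $y\in Y$ and $a\in I$. By the past and the future of $y$ we mean $(y_k)_{k\leq0}$ and $(y_k)_{k\geq0}$.

Let $H$ be the Borel set of $y\in Y$ that maximize $u$ among the points of $Y$ with the same past. Then $\sigma H\subseteq H$, so $\mu(H)$ is $0$ or $1$. By Lemma \ref{order}, a point of $H$ is determined by its past. Since $\mu$ has positive entropy, $\mu(H)=0$. Thus almost every $y$ has $\sigma^ky\notin H$ for all $k$. For such $y$ there are $y'\in Y$ with the same past and with $u(y')-u(y)$ positive and arbitrarily small. The same argument applies with the sign changed, and with time reversed.

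Consequently, for some $\delta>0$, the set $G$ of $y\in Y$ with the following two properties has positive measure:
\begin{itemize}
\item for each sign, some $y'\in Y$ with the same past has $\pm(u(y')-u(y))\in[\delta,\rho]$;
\item for each sign, some $y'\in Y$ with the same future has $\pm(s(y')-s(y))\in[\delta,\rho]$.
\end{itemize}
Choose $p\geq n$ so that $s$ and $u$ vary by at most $\delta/4$ on each cylinder over $[-p,p]$. By the Shannon--McMillan--Breiman theorem, there are $h'>h$ and a set $G'\subseteq G$ of positive measure, contained in one such cylinder, with $\mu[y_0\cdots y_{\ell-1}]\leq e^{-h'\ell}$ for all $y\in G'$ and all $\ell$ beyond a fixed bound. By the ergodic theorem, $\mu(G'\cap\sigma^{-\ell}G')\geq\mu(G')^2/2$ for infinitely many $\ell$. For a large such $\ell>p$, the set
\[\B=\{y_0\cdots y_{\ell-1}\mid y\in G'\cap\sigma^{-\ell}G'\}\]
therefore has at least $e^{h\ell}$ elements.

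Let $x$ be a concatenation of these blocks, and suppose that its block on $[0,\ell)$ comes from $y\in G'\cap\sigma^{-\ell}G'$. Then $x$ and $y$ agree on $[-p,\ell+p]$. This shows that $\Sigma(\B)\subseteq Y^{(n)}$. Now fix $0\leq j<\ell$ and $a\in I$, and write $Q(\sigma^jy)-a=(s,u)$. Apply the second property of $G$ to $y$ and the first to $\sigma^\ell y$, choosing the signs that move $s$ and $u$ toward zero. The resulting points lie in $X_t$, and by the choice of $\rho$ neither coordinate changes sign. Hence
\[|su|(1-\gamma)\geq t,\qquad\text{where}\quad \gamma=\max\left(\frac{\delta\lambda^{-j}}{|s|},\frac{\delta\lambda^{j-\ell}}{|u|}\right)\in(0,1).\]
The coordinates of $Q(\sigma^jx)-Q(\sigma^jy)$ are bounded by $\delta\lambda^{-j}/4$ and $\delta\lambda^{j-\ell}/4$ respectively. Therefore
\[\N(Q(\sigma^jx)-a)\geq|su|(1-\gamma/4)^2>|su|(1-\gamma)\geq t.\]
So $F>t$ on the compact invariant set $\Sigma(\B)$, and we let $t'$ be its minimum there.
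\end{proof}

\begin{corollary}\label{continuity}
We have $d(t)=2h(X_t)/\log\lambda$, and this function is continuous.
\end{corollary}
\begin{proof}
Each word of length $2n+1$ in $X_t$ gives a rectangle of diameter $O(\lambda^{-n})$, and these rectangles cover $X_t$. So $d(t)\leq2h(X_t)/\log\lambda$. If $0<h<h(X_t)$, then Proposition \ref{slack} gives $d(t')\geq2h/\log\lambda$ for some $t'>t$. Since $d$ is non-increasing, this proves both the formula and right-continuity.

Left-continuity is due to Ramsey \cite{ramsey}. It also follows from (S1), because the entropy of a subshift with $p_n$ words of length $n$ is $\inf_n(\log p_n)/n$.
\end{proof}

\section{Products of Cantor sets}\label{sec:products}

To pass from $X_t$ to the spectrum we need the following.

\begin{proposition}\label{product}
Let $C_1,C_2\subseteq(0,\infty)$ be $(r,b)$-Cantor sets, and let $\kappa=\dim C_1+\dim C_2$. The set $C_1C_2=\{su\mid s\in C_1,\ u\in C_2\}$ has dimension $\min(1,\kappa)$, and it has positive Lebesgue measure if $\kappa>1$.
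\end{proposition}

The statement about dimension is known; see B\'ar\'any \cite{barany}, who builds on the method of Hochman and Shmerkin \cite{hs}. For arbitrary self-similar sets, Banaji and Yu \cite{by} obtain positive measure when both dimensions exceed $0.765\ldots$. Algom, Rodriguez Hertz and Wang \cite{arw} obtain it for sumsets under a nonlinearity hypothesis. We prove the case that we need from the result below and the classical $L^2$ estimate for projections.

\begin{shmerkin}[\cite{shmerkin}, Theorem 6.6 and Lemma 1.7]
Let $0<r<1$, and let $\nu$ be the law of $\sum_{k\geq0}r^kd_k$, where the $d_k$ are chosen independently and uniformly from a list of $q\geq2$ real numbers. Suppose that for some $c>0$ and infinitely many $n$, the $q^n$ sums $\sum_{k<n}r^kd_k$ are at mutual distance more than $c^n$. Then for each $\beta<\min(1,\log q/\log(1/r))$ we have $\nu(J)=O(|J|^\beta)$ uniformly over intervals $J$.
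\end{shmerkin}

Put $C=C_1\times C_2$. Fixing the first $k$ digits in both coordinates gives a \emph{cell} of level $k$. It is a translate of $r^kC$, and so is again a product of $(r,b)$-Cantor sets. Let $\mu$ be the measure that gives each such cell mass $b^{-2k}$. Balls of radius $\rho$ have measure $O(\rho^\kappa)$.

\begin{lemma}\label{frostman}
Let $0<\beta<\min(1,\kappa)$. There is a cell $C'$ such that, for both $f(s,u)=su$ and $f(s,u)=u/s$, we have $\mu(C'\cap f^{-1}J)=O(|J|^\beta)$ uniformly over intervals $J$.
\end{lemma}
\begin{proof}
The images of $\mu$ under $(s,u)\mapsto\pm\theta s+u$ are laws of the above form with $q=b^2$. A difference of two of their sums of length $n$ is $\pm\theta A+B$. Here $A$ and $B$ are not both zero, and each is either zero or at least $c_0r^n$ in absolute value, for a fixed $c_0>0$. For $L\geq2$ and large $n$, the $\theta$ for which some such difference has absolute value at most $r^{Ln}$ are thus covered by $2b^{4n}$ intervals of length $O(r^{(L-1)n})$.

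If the separation hypothesis fails for either sign, then for every $L$ the number $\theta$ is so covered for all large $n$. These $\theta$ therefore form a set of dimension zero. The ratios $u/s$ on $C$ form a set of positive dimension, so we may choose $z_0=(s_0,u_0)\in C$ such that Shmerkin's theorem applies with $\theta=u_0/s_0$ and both signs. For either $f$, the differential $\Lambda=df(z_0)$ is a nonzero multiple of $\pm\theta s+u$.

Let $\Delta$ be the diameter of $C$. Applying the theorem with an exponent larger than $\beta$, we can fix $k$ such that the cells of level $k$ meeting $\Lambda^{-1}J$ have total mass at most $r^{k\beta}$ whenever $|J|\leq(1+\Delta)r^k$. Choose a cell $C'\ni z_0$, of level $j_0$ say, on whose convex hull $\|df-\Lambda\|\leq r^k$ for both functions $f$.

Let $E\subseteq C'$ be a cell of level $j$, and let $|J|\leq r^{j+k}$. Then $\Lambda$ varies by at most $(1+\Delta)r^{j+k}$ on $E\cap f^{-1}J$. After rescaling, we see that the subcells of $E$ of level $j+k$ that meet $f^{-1}J$ have total mass at most $r^{k\beta}\mu(E)$. By iteration, $\mu(C'\cap f^{-1}J)\leq r^{ik\beta}$ whenever $|J|\leq r^{j_0+ik}$.
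\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
The upper bound for the dimension is clear. The lower bound follows from Lemma \ref{frostman} and the mass distribution principle.

Suppose now that $\kappa>1$. Fix $0<\gamma<\kappa-1$ and put $\beta=1-\gamma/6$. Replacing $C$ by a cell, we may assume that the lemma holds with $C'=C$. Let $\nu$ be the image of $\mu$ under $f(s,u)=su$. We show that $\nu$ is absolutely continuous.

Write $g_\rho(x)=\rho^{-1}g(x/\rho)$. Let $\varphi$ be a smooth, compactly supported probability density, and let $\psi=\varphi_{r^3}-\varphi$. In the weak sense, $\nu=\nu*\varphi+\sum_{n\geq0}\nu*\psi_{r^{3n}}$. So it suffices to prove that
\begin{equation}\label{goal}
\|\nu*\psi_{\delta^3}\|_1=O(\delta^{\gamma/4})\qquad\text{for }\delta=r^n.
\end{equation}

For $z=(s,u)\in C$, let $\nu_z$ be the image of $\mu$ under $v\mapsto uv_1+sv_2$. If $z$ lies in the cell $e+\delta^2C$ of level $2n$, then
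\[f(e+\delta^2v)=f(e)+\delta^2(uv_1+sv_2)+O(\delta^4)\qquad(v\in C).\]
Translation by $O(\delta^4)$ changes $\psi_{\delta^3}$ by $O(\delta)$ in $L^1$. Decomposing $\mu$ over these cells and rescaling, we obtain
\begin{equation}\label{linearize}
\|\nu*\psi_{\delta^3}\|_1\leq\int\|\nu_z*\psi_\delta\|_1\,d\mu(z)+O(\delta).
\end{equation}
The functions $\nu_z*\psi_\delta$ are supported in a fixed interval. Also $\widehat\psi$ vanishes at $0$ and decays rapidly. By the Cauchy--Schwarz inequality and Plancherel's theorem, we get $\|\nu_z*\psi_\delta\|_1^2=O(G(u/s))$, where
\[G(\theta)=\int_\R|\widehat\mu(\xi\theta,\xi)|^2\min\bigl(|\delta\xi|^\gamma,|\delta\xi|^{-3}\bigr)\,d\xi.\]
Let $\Theta$ be a compact interval containing all the ratios $u/s$. The substitution $\zeta=(\xi\theta,\xi)$ gives
\[\int_\Theta G(\theta)\,d\theta=O\left(\delta^\gamma\int_{\R^2}|\widehat\mu(\zeta)|^2|\zeta|^{\gamma-1}d\zeta\right)=O(\delta^\gamma).\]
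Indeed, the integral over $\R^2$ is a multiple of the $(1+\gamma)$-energy of $\mu$ (\cite{mattila}, Theorem 3.10), which is finite because $1+\gamma<\kappa$.

Differentiation under the integral gives $G'=O(\delta^{-2})$. Cut $\Theta$ into intervals of length comparable to $\delta^3$. On each of them $G$ is within $O(\delta)$ of its mean, and by Lemma \ref{frostman} the ratio $u/s$ falls in each with probability $O(\delta^{3\beta})$. Hence
\[\int G(u/s)\,d\mu=O(\delta^{3\beta-3+\gamma}+\delta)=O(\delta^{\gamma/2}).\]
Together with (\ref{linearize}) and the Cauchy--Schwarz inequality, this proves (\ref{goal}).
\end{proof}

\section{Applications to the spectrum and its minima}

We first locate a large piece of the spectrum just above the least value of $M$ on a horseshoe. As in \cite{moreira}, the method is to insert one fixed word into sequences that otherwise stay away from that value.

\begin{proposition}\label{bottom}
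Let $Z$ be a horseshoe, and put $m=\min_ZF$ and $\kappa=2h(Z)/\log\lambda$. For every $\eta>0$, the set $\Eu\cap[m,m+\eta)$ has dimension at least $\min(1,\kappa)$, and it has positive measure if $\kappa>1$.
\end{proposition}
\begin{proof}
Choose $n$ with $Z^{(n)}=Z$, and let $0<h<h(Z)$. Proposition \ref{slack} gives a code $\B$ with $b\geq e^{h\ell}$ and $\Sigma(\B)\subseteq Z\cap X_{m'}$ for some $m'>m$. We may assume that $m+\eta<m'$. Some word of $Z$ forces $M<m+\eta$ for every sequence in which it occurs. By irreducibility, it is contained in a word $w$ of $Z$ that begins and ends with $2n+1$ blocks. Let $\Omega\subseteq Z$ consist of the sequences
\[x=\cdots w_{-2}w_{-1}\,w\,w_1w_2\cdots\qquad(w_i\in\B),\]
with $w$ in a fixed position. Then $M(\Omega)\subseteq[m,m+\eta)$.

For large $|j|$ we have $F(\sigma^jx)>m+\eta$ uniformly on $\Omega$. So on $\Omega$ the function $M$ is the minimum of finitely many continuous functions $\N(Q(\sigma^jx)-a)$. One of these equals $M$ on a nonempty open subset of $\Omega$. After absorbing finitely many blocks into $w$, we may assume that it equals $M$ on all of $\Omega$, that $j$ is a position in $w$, and that both coordinates of $Q(\sigma^jx)-a$ have constant sign. By (\ref{series}) we then have $M(\Omega)=C_1C_2$ for two $(\lambda^{-\ell},b)$-Cantor sets in $(0,\infty)$. By Proposition \ref{product}, and since $h$ may be taken arbitrarily close to $h(Z)$, it remains only to show that $M(\Omega)\subseteq\Eu$.

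Given $x\in\Omega$, let $x^p$ be the periodic sequence that repeats $w_{-p}\cdots w_{-1}\,w\,w_1\cdots w_p$. Then $M(x^p)\in M(K)$. Since $x^p\to x$, we have $\limsup M(x^p)\leq M(x)$. Every word of length $p\ell$ in $x^p$ occurs in $x$ or in $\Sigma(\B)$, and hence in $X_{M(x)}$. So (S2) gives $\liminf M(x^p)\geq M(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\eta<t$. We claim that every contact $x$ at level $t$ is eventually periodic in both directions.

Suppose not. By symmetry we may assume that the forward limit set $Y$ of $x$ is infinite. Choose $n$ so that $Z=Y^{(n)}$ is a horseshoe in $X_{t-\eta/2}$. If $\min_ZF<t$, then Proposition \ref{bottom} shows that $\Sp\cap(t-\eta,t)$ has positive dimension, contrary to hypothesis. So $Z\subseteq X_t$.

Choose $k_0\geq0$ such that all words of length $2n+1$ in $(x_j)_{j\geq k_0}$ occur in $Y$. For $k\geq k_0+2n$, let $\Omega_k$ be the set of $y\in\Sigma$ that have this same property and agree with $x$ at all indices up to $k$. Every word of length $k-k_0$ in such a $y$ occurs in $x$ or in $Z$. Choose $a\in I$ with $\N(Q(x)-a)=t$. By (S2), we may fix $k$ so large that $M>t-\eta$ on $\Omega_k$ and $u(y)-a$ has constant sign there.

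Some $y\in\Omega_k$ has $F(y)<t$. Otherwise, since $s$ is constant on $\Omega_k$, the point $x$ would minimize $|u(\cdot)-a|$ on $\Omega_j$ for every $j\geq k$. By Lemma \ref{order}, the symbol $x_{j+1}$ would then be always the first, or always the last, of the symbols that follow $x_{j-2n+1}\cdots x_j$ in $Y$. This would make $x$ eventually periodic to the right.

There is thus a $t''<t$ for which $U=\{y\in\Omega_k\mid F(y)<t''\}$ is nonempty. For large $|j|$, the point $\sigma^jy$ is close to $\sigma^jx$ or to $Z$, uniformly for $y\in\Omega_k$, and so $F(\sigma^jy)>t''$. On $U$ the function $M$ is therefore the minimum of finitely many functions $\N(Q(\sigma^jy)-a')$. One of them equals $M$ on a nonempty subset $U'\subseteq U$ that is obtained from $\Omega_k$ by prescribing all symbols up to some index beyond $j$. On $U'$ we have
\[M(y)=c\,|u(\sigma^jy)-a'|\]
with a constant $c>0$. By Proposition \ref{slack}, $Z$ contains $\Sigma(\B)$ for some code $\B$. Since $Z$ is irreducible, the prescribed symbols can be continued by a fixed word and then by arbitrary blocks of $\B$. So $u(\sigma^jU')$ contains a Cantor set of positive dimension. As $M(U')\subseteq(t-\eta,t)$, this is again a contradiction, and the claim is proved.

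Thus all contacts at level $t$ are $K$-points. At least one exists, so $t\in K$. Any $Q$ with $\N(Q)=M(Q)=t$ has an iterate of the form $Q(x)-a$ with $x$ a contact, so it too is a $K$-point. If $t$ is rational, the remaining assertions follow from Lemma \ref{galois} and Proposition \ref{rational}.
\end{proof}

Corollary \ref{intervals} follows at once.

\begin{proof}[Proof of Theorem \ref{dimension}]
Continuity is Corollary \ref{continuity}. Every element of $\Sp\cap[t,\infty)$ is $\N(Q(x)-a)$ for some $x\in X_t$ and $a\in I$. So this set has dimension at most $\min(1,d(t))$, and it has measure zero if $d(t)<1$.

Conversely, let $0<h<h(X_t)$. Proposition \ref{slack} gives a code with $h(\Sigma(\B))\geq h$ and $\Sigma(\B)\subseteq X_{t'}$ for some $t'>t$. For large $n$, the subshift $Z=\Sigma(\B)^{(n)}$ is a horseshoe in $X_t$ of entropy at least $h$. By Proposition \ref{bottom}, the set $\Eu\cap[t,\infty)$ has dimension at least $\min(1,2h/\log\lambda)$, and it has positive measure if $2h/\log\lambda>1$. Now let $h$ tend to $h(X_t)$.
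\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
Suppose that $M(P)>t_K$ and that $P$ is not a $K$-point. Then one of its limit sets $Y$ is infinite, and $Y^{(n)}$ is a horseshoe in $X_{t_K}$ for large $n$. This contradicts $d(t_K)=0$. Applying this to contacts gives $\Sp\cap(t_K,\infty)\subseteq K$.

If $0<t'<t_K$, then $\Eu\cap[t',\infty)$ has positive dimension by Theorem \ref{dimension}, and only countably many of its points lie outside $(t',t_K)$. Finally, $\Sp\cap[M_i,\infty)$ is finite, so Theorem \ref{dimension} gives $d(M_i)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minima}]
Let $t=M_i$. If $t$ is isolated, then $t>t_K$ by Corollary \ref{threshold}, and so $X_t$ consists of $K$-points.

Now suppose that $t$ is taken at only countably many points. By the same corollary, $X_t$ is countable. If it consists of $K$-points, then $t\in K$, and Proposition \ref{rational} shows that $t$ is isolated if it is rational. Otherwise $X_t$ contains an infinite chain transitive subshift, by (S3). We show that in this case $t$ is an irrational element of $K$ and is taken at a $K$-point.

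By (S1), the intersection of a nested family of infinite chain transitive subshifts is again infinite and chain transitive. So Zorn's lemma gives a minimal such subshift $Y\subseteq X_t$. Being countable and compact, $Y$ has an isolated point $y$. If $y$ were periodic, then each long word of $y$ would have only one extension in $Y$, and the irreducibility of $Y^{(n)}$ would force $Y$ to be the orbit of $y$. So $y$ is not periodic, and no orbit visits it twice. The limit sets of points of $Y$ therefore omit $y$, and by minimality they are finite. Hence $Y$ consists of $K$-points.

Each $Y^{(n)}$ is uncountable, so none is contained in $X_t$. By (S2) this forces $\min_YF=t$. Thus some $K$-point is a contact at level $t$, and $t\in K$. By Proposition \ref{rational}, $t$ is irrational.

Finally, suppose that $M_1$ is taken at only countably many points. It is then taken at a $K$-point $(s,u)$. The forward orbit of this point accumulates at $(\overline u,u)\in K$, so $M(\overline u,u)\geq M_1$. Hence $M_1\in M(K)\subseteq\Q$, and by the above $M_1$ is isolated. The converse follows from the first paragraph.
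\end{proof}

\begin{thebibliography}{99}

\bibitem{adler} R. L. Adler, Symbolic dynamics and Markov partitions, \emph{Bull. Amer. Math. Soc.} 35 (1998), 1--56.

\bibitem{arw} A. Algom, F. Rodriguez Hertz and Z. Wang, Absolutely continuous convolutions and projections of fractal measures, arXiv:2609.36035.

\bibitem{by} A. Banaji and H. Yu, Fourier transform of nonlinear images of self-similar measures: quantitative aspects, arXiv:2503.07508.

\bibitem{barany} B. B\'ar\'any, On some non-linear projections of self-similar sets in $\R^3$, \emph{Fund. Math.} 237 (2017), 83--100.

\bibitem{bsd1} E. S. Barnes and H. P. F. Swinnerton-Dyer, The inhomogeneous minima of binary quadratic forms (I), \emph{Acta Math.} 87 (1952), 259--323.

\bibitem{bsd2} E. S. Barnes and H. P. F. Swinnerton-Dyer, The inhomogeneous minima of binary quadratic forms (II), \emph{Acta Math.} 88 (1952), 279--316.

\bibitem{bm} D. Berend and W. Moran, The inhomogeneous minimum of binary quadratic forms, \emph{Math. Proc. Cambridge Philos. Soc.} 112 (1992), 7--19.

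\bibitem{cmm} A. Cerqueira, C. Matheus and C. G. Moreira, Continuity of Hausdorff dimension across generic dynamical Lagrange and Markov spectra, \emph{J. Mod. Dyn.} 12 (2018), 151--174.

\bibitem{cerri} J.-P. Cerri, Inhomogeneous and Euclidean spectra of number fields with unit rank strictly greater than 1, \emph{J. Reine Angew. Math.} 592 (2006), 49--62.

\bibitem{cmp} D. J. Crisp, W. Moran and A. D. Pollington, The inhomogeneous Hall's ray, arXiv:1203.4295.

\bibitem{godwin} H. J. Godwin, On a conjecture of Barnes and Swinnerton-Dyer, \emph{Proc. Cambridge Philos. Soc.} 59 (1963), 519--522.

\bibitem{hs} M. Hochman and P. Shmerkin, Local entropy averages and projections of fractal measures, \emph{Ann. of Math.} 175 (2012), 1001--1059.

\bibitem{katok} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980), 137--173.

\bibitem{lm} D. Lima and C. G. Moreira, Phase transitions on the Markov and Lagrange dynamical spectra, arXiv:1801.04636.

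\bibitem{mattila} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem{moreira} C. G. Moreira, Geometric properties of the Markov and Lagrange spectra, \emph{Ann. of Math.} 188 (2018), 145--170.

\bibitem{ramsey} N. Ramsey, Some symbolic dynamics in real quadratic fields with applications to inhomogeneous minima, arXiv:2206.12345.

\bibitem{sw} U. Shapira and Z. Wang, Remarks on Euclidean minima, \emph{J. Number Theory} 137 (2014), 93--121.

\bibitem{shmerkin} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} 189 (2019), 319--391.

\end{thebibliography}

\end{document}
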